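# Model equivalence of colored Gaussian DAGs: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A colored Gaussian DAG model is a linear structural equation model in which prescribed groups of error variances, and prescribed groups of edge coefficients, are equal. We determine when two such models coincide, for arbitrary colorings and without any faithfulness assumption. We give a transformational characterization, a graphical criterion checkable in polynomial time, and a construction of the essential graph. This answers the two model equivalence questions of Boege, Kubjas, Misra and Solus. It also extends their identifiability theorems to all properly edge-colored DAGs.

## 1. Introduction

A *colored DAG* $G$ on a finite set $V$ is a directed acyclic graph with a partition of $V$ into *classes* and a partition of its edges into *colors* [1, 9]. Its model $\mathcal M(G)$ consists of the Gaussian distributions defined by
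$$X_j=\sum_{i\to j}\lambda_{ij}X_i+\varepsilon_j,\qquad \varepsilon_j\sim N(0,1/d_j)\ \text{ independent},$$
where $d>0$ is constant on classes and $\lambda$ is constant on colors. Two colored DAGs are *equivalent* if their models are equal.

We call $G$ *vertex-colored* if all colors are singletons, and *edge-colored* if all classes are singletons. It is *properly edge-colored* if it is edge-colored and every color has at least two edges.

### 1.1 Previous results

- **Uncolored DAGs.** These are equivalent exactly when they have the same skeleton and v-structures, that is, when they are Markov equivalent (Verma and Pearl [2]). Chickering [3] showed that this holds exactly when they are joined by reversals of *covered edges*, the edges $a\to b$ with $\mathrm{pa}(b)=\mathrm{pa}(a)\cup\{a\}$. Andersson, Madigan and Perlman [4] described the essential graphs.
- **Vertex-colored DAGs.** Peters and Bühlmann [5] proved identifiability when there is one class. Wu and Drton [6, Theorem 4.1] characterized equivalence for any fixed partition into classes.
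- **Edge-colored DAGs.** Boege, Kubjas, Misra and Solus [1, §5.2] proved identifiability within two families of properly edge-colored DAGs. These are the DAGs with a single color, and the BPEC-DAGs, in which all edges of each color share a head.
- **Both kinds of coloring.** An algebraic equivalence test by symbolic substitution is given in [1]. Garrote-López, Kushnerchuk and Solus [7] proved identifiability for directed trees with one class and one color. See [8] for a recent survey.

The authors of [1] ask whether all properly edge-colored DAGs are identifiable. At the end of their Section 5 they also ask for a graphical characterization of equivalence, first for edge-colored DAGs and then for colored DAGs that admit faithful distributions. They show that some colored DAGs admit no faithful distribution. We settle all three questions, the last without the faithfulness hypothesis.

### 1.2 New results

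A color *enters* a class $A$ if one of its edges has its head in $A$. The class $A$ is *autonomous* if every color entering $A$ has all its heads in $A$.

A *matching* $\alpha:A\to B$ is a color of the form $\{a\to\bar a:a\in A\}$, where $a\mapsto\bar a$ is a bijection from a class $A$ onto a class $B$. The matchings form an acyclic digraph on the classes, since a cycle of matchings would give an infinite directed walk in $G$. In particular $A\ne B$.

Given $\alpha$, extend the bar to an involution of $A\cup B$. For a set $\beta$ of edges outside $\alpha$ with heads in $A\cup B$, define its *translate*
$$\bar\beta=\{\,i\to\bar j:(i\to j)\in\beta\,\}.$$
The pairs in $\bar\beta$ need not be edges of $G$.

**Definition.** A color $\alpha$ is *covered* if it is a matching $A\to B$ between autonomous classes and $\beta\mapsto\bar\beta$ is a bijection from the colors entering $A$ onto the colors other than $\alpha$ entering $B$.

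To *reverse* a color is to reverse all its edges, keeping both partitions. Reversing matchings does not change which classes are autonomous.

Write $\mathrm{pa}_\beta(a)=\{i:(i\to a)\in\beta\}$.

**Definition.** Let $A$ be autonomous, and let $\beta_1,\dots,\beta_k$ be $k\ge0$ distinct colors entering $A$. The table
$$\big\{(\{a\},\mathrm{pa}_{\beta_1}(a),\dots,\mathrm{pa}_{\beta_k}(a)):a\in A\big\}\subseteq(2^V)^{k+1}$$
is a *$k$-star* of $G$, and the displayed first column is its *center* in $G$. We identify tables that differ by a permutation of the columns. So two graphs can share a star and give it different centers.

In an uncolored DAG, the 2-stars are the vertex sets of the triangles and v-structures. Stars are a colored analogue of characteristic imsets [10].

**Theorem 1.** *For arbitrary colored DAGs $G,H$ on $V$, the following are equivalent.*

- **(a)** *$\mathcal M(G)=\mathcal M(H)$.*
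- **(b)** *$H$ is obtained from $G$ by successively reversing covered colors.*
- **(c)** *$H$ is obtained from $G$ by reversing a set of matchings between autonomous classes, and $G$ and $H$ have the same 2-stars.*

*In (b), no color needs to be reversed more than once.*

Condition (c) can be checked in polynomial time, because there is at most one 2-star for each pair of colors.

**Corollary 2.** *Equivalent colored DAGs are always Markov equivalent. A colored DAG is equivalent to no other colored DAG if and only if it has no covered color. In particular, every properly edge-colored DAG is identifiable among all colored DAGs.*

Call a color *large* if it has at least two edges.

**Corollary 3.** *Two edge-colored DAGs are equivalent if and only if:*

1. *they have the same skeleton and v-structures;*
2. *they have the same large colors, as sets of directed edges;*
3. *whenever they orient an edge $\{a,b\}$ differently, each large color entering $a$ has the form $\{s\to a:s\in S\}$, and $\{s\to b:s\in S\}$ is also a color. The same holds with $a$ and $b$ exchanged.*

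The *essential graph* of $G$ is its colored skeleton, with an edge directed when it has the same direction in every equivalent colored DAG.

**Theorem 4.** *From a colored DAG $G$ one can construct in polynomial time an ordinary DAG $\widehat G$, together with a distinct edge of $\widehat G$ for each color entering an autonomous class, with the following property. Reversing corresponding colors and edges gives a bijection between the equivalence class of $G$ and the Markov equivalence class of $\widehat G$.*

For an ordinary DAG, one can compute the essential graph [3, 4], and count and uniformly sample the Markov equivalence class [11], in polynomial time. By Theorem 4 the same holds for every colored DAG.

The last result concerns identification from a single distribution.

**Theorem 5.** *Let $G$ be a colored DAG. For parameters outside a proper algebraic subset, the resulting distribution $P$ has the following properties.*

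1. *Among the colored DAGs whose model contains $P$, those with the fewest parameters are exactly those equivalent to $G$.*
2. *If $G$ is properly edge-colored, the true equations are the only acyclic linear structural equations for $P$, with independent errors, in which each nonzero coefficient value occurs on at least two edges.*

**Examples.**

1. Take singleton classes and the colors $\{1\to3,2\to3\}$, $\{1\to4,2\to4\}$, $\{3\to4\}$. The last color is covered. If the second color is split into singletons, the graph becomes identifiable.
2. Let $n\ge3$, with classes $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$ and colors $\{a_t\to b_t\}_t$, $\{a_t\to a_{t+1}\}_t$, $\{a_t\to b_{t+1}\}_t$. The first color is covered. So this graph is not identifiable, although it would be with its vertex coloring alone or with its edge coloring alone.
3. Genericity is needed in Theorem 5(2). Give $1\to2$ and $3\to4$ the same coefficient $\lambda\neq0$, with all error variances equal to 1. The reversed edges represent the same distribution, with common coefficient $\lambda/(1+\lambda^2)$.

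The main work is to derive graph structure from (a). Conditional independence cannot be used in the usual way, because faithfulness may fail. We instead compare tangent spaces, first at diagonal precision matrices and then at points where a single color has a nonzero coefficient. Jacobians were used in a different way to distinguish homoscedastic models in [12].

## 2. Coordinates and covered reversals

Identify a centered Gaussian distribution with the quadratic form $Q=x^{T}\Sigma^{-1}x$. Fix a topological order of $G$. By completing squares, every positive definite form is uniquely
$$Q=\sum_j d_j\ell_j^2,\qquad \ell_j=x_j-\sum_{i<j}\lambda_{ij}x_i,\qquad d_j>0. \tag{1}$$
The functions $(d,\lambda)$ are global coordinates on the positive definite cone, rational and without poles there. The number $1/d_j$ is the variance of $X_j$ given its predecessors.

In these coordinates $\mathcal M(G)$ is defined by linear equations. It is therefore a closed connected submanifold whose dimension is the number of parameters (compare [1, §4.1]). Its tangent space at $Q$ has the basis
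$$\sum_{j\in C}\ell_j^2\quad(C\text{ a class}),\qquad T_\beta=\sum_{(i\to j)\in\beta}x_i\,d_j\ell_j\quad(\beta\text{ a color}). \tag{2}$$

**Lemma 6.** *Reversing a covered color gives a colored DAG with the same skeleton, v-structures, stars and model.*

*Proof.* Let $\alpha:A\to B$ be covered. Each edge of $\alpha$ is covered in the ordinary sense. These edges are vertex-disjoint, so each stays covered while the others are reversed. Reversing a covered edge preserves acyclicity, the skeleton and the v-structures [3, Lemma 1].

Stars not using $\alpha$ are unchanged. The star with center $B$ and colors $\alpha,\bar\beta_2,\dots,\bar\beta_k$ equals the new star with center $A$ and colors $\alpha^{\rm rev},\beta_2,\dots,\beta_k$. So the set of stars is preserved.

Let $\beta_1,\dots,\beta_m$ be all the colors entering $A$. For $a\in A$, let $z_a$ be the vector with entries $\sum_{i\in\mathrm{pa}_{\beta_s}(a)}x_i$, for $1\le s\le m$. The terms of (1) indexed by $A\cup B$ sum to
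$$\sum_{a\in A}\Big[d_A(x_a-u^Tz_a)^2+d_B(x_{\bar a}-tx_a-v^Tz_a)^2\Big]=\sum_{a\in A}F\big(x_a-u^Tz_a,\;x_{\bar a}-w^Tz_a\big),$$
where $w=v+tu$ and $F(y,y')=d_Ay^2+d_B(y'-ty)^2$. By autonomy, these parameters occur in no other term. As they vary, $F$ ranges over all positive definite binary forms, and $u,w$ range independently over $\mathbb R^m$. This description is symmetric in $A$ and $B$, so it also describes the model of the reversed graph. ∎

## 3. Finding a covered color

Consider the following conditions on a pair $G,H$ of colored DAGs.

- **(L1)** $H$ is obtained from $G$ by reversing a set of matchings. Call these colors *reversed* and the others *fixed*.
- **(L2)** If $\alpha:A\to B$ is a reversed matching of $G$ and $\beta$ is a fixed color entering $A$, then all heads of $\beta$ lie in $A$ and $\bar\beta$ is a color of $G$. The same holds with $G$ and $H$ exchanged.
- **(L3)** If $\alpha:A\to B$ and $\beta:C\to B$ are distinct reversed matchings of $G$, then $\bar\beta$ or its reverse is a color of $G$.

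Translates are taken along $\alpha$. The next lemma adapts Chickering's extremal choice of an edge [3].

**Lemma 7.** *If (L1)–(L3) hold and $G\ne H$, then some reversed color is covered in $G$.*

*Proof.* Order the classes so that every matching of $G$ goes forward. Let $B$ be the first class entered in $G$ by a reversed color. Among the reversed colors entering $B$, choose $\alpha:A\to B$ with $A$ last.

Since $A$ precedes $B$, every color $\beta$ entering $A$ is fixed. By (L2), $A$ is autonomous and $\bar\beta$ is a color of $G$. This color enters $B$ and differs from $\alpha$. Translation is injective.

It remains to show that each color $\gamma\ne\alpha$ entering $B$ has all its heads in $B$, and that $\bar\gamma$ is a color of $G$.

Suppose $\gamma$ is fixed. By (L2) for $H$, all its heads lie in $B$, and $\bar\gamma$ is a color of $H$. If $\bar\gamma$ were reversed, it would be a matching $C\to A$ in $H$. Then $G$ would contain a reversed matching $A\to C$ and the matching $\gamma:C\to B$, contradicting the choice of $B$. So $\bar\gamma$ is fixed, and hence is a color of $G$.

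Suppose $\gamma$ is reversed, so that it is a matching $C\to B$. If the reverse of $\bar\gamma$ were a color of $G$, it would be a matching $A\to C$, contradicting the choice of $A$. By (L3), $\bar\gamma$ is a color of $G$. ∎

## 4. Equal models satisfy the local conditions

**Proposition 8.** *If $\mathcal M(G)=\mathcal M(H)$, then (L1)–(L3) hold.*

*Proof.* Primes refer to $H$. The parameters of $G$ and of $H$ are two smooth coordinate systems on the same manifold.

**Step 1: the partitions agree.** By uniqueness in (1), the diagonal forms in $\mathcal M(G)$ are the forms $\sum_j\kappa_jx_j^2$ with $\kappa>0$ constant on classes. So $G$ and $H$ have the same classes. From now on $\kappa$ ranges over these vectors.

By (2), the off-diagonal part of the tangent space at such a form is
$$W^\kappa=\operatorname{span}_\beta E^\kappa_\beta,\qquad E^\kappa_\beta=\sum_{(i\to j)\in\beta}\kappa_jx_ix_j. \tag{3}$$
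The forms $E_\beta^\kappa$ have disjoint monomial supports. Up to scalars, they are therefore the nonzero elements of $W^\kappa$ with minimal support. Hence $G$ and $H$ have the same skeleton, with the same partition into colors, and $E^\kappa_\beta$ is proportional to $E'^{\kappa}_\beta$.

Let $h(e)$ and $h'(e)$ be the heads of an edge $e$ in $G$ and $H$. Proportionality says that $\kappa_{h(e)}/\kappa_{h'(e)}$ is the same function of $\kappa$ for all $e\in\beta$. So each color $\beta$ is of one of two types.

- *Type I.* The function is $1$. Then every edge of $\beta$ that changes direction has both ends in one class.
- *Type II.* The function is $\kappa_B/\kappa_A$ for distinct classes $A,B$. Then every edge of $\beta$ goes from $A$ to $B$ in $G$, and from $B$ to $A$ in $H$.

**Step 2: colors of type I are fixed.** Fix a color $\beta$. Consider the curve in the model with $d=1$, $\lambda_\beta=t$, and all other coefficients zero. Its velocity at $t=0$ is $-2\sum_{\{i,j\}\in\beta}x_ix_j$. Its $H$-parameters therefore satisfy
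$$d'=1+O(t^2),\qquad\lambda'_\beta=t+O(t^2),\qquad\lambda'_\gamma=O(t^2)\quad(\gamma\ne\beta).$$
Let $o(i)$ and $o'(i)$ count the edges of $\beta$ leaving $i$ in $G$ and in $H$. Comparing coefficients of $x_i^2$ in (1) gives
$$1+t^2o(i)=d'_i(t)+t^2o'(i)+O(t^3).$$
Thus $o-o'$ is constant on each class.

Suppose $\beta$ has type I. Let $D$ be the set of its edges that change direction, oriented as in $G$. Then $o-o'$ is outdegree minus indegree in $D$. This sums to zero over each class, so it vanishes identically. A nonempty digraph with equal indegree and outdegree at every vertex contains a directed cycle. Hence $D$ is empty.

Suppose $\beta$ has type II. Then $o-o'$ is the $\beta$-degree on $A$, and minus the $\beta$-degree on $B$. So the $\beta$-degree is a positive constant on $A$ and a positive constant on $B$.

**Step 3: colors of type II are matchings.** We compare conditional variances, as in the equal-variance case [5, 13].

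Suppose some color of type II goes from $A$ to $B$ in $G$. Let $N$ be the $A\times B$ adjacency matrix of the union of all such colors. Give these colors coefficient $1$, give all others coefficient $0$, and put $d=1$. Then $\operatorname{Cov}(X_B)=I+N^TN$. By Step 2, all $X_b$ with $b\in B$ have the same variance $s$. The variables outside $A\cup B$ are independent of $X_{A\cup B}$.

Take a topological order of $H$. Every vertex of $A$ has an $H$-parent in $B$, so the first vertex of $A\cup B$ lies in $B$. It is independent of its predecessors, which gives $1/d'_B=s$.

Consequently, conditioning any $X_b$, $b\in B$, on its predecessors leaves its variance unchanged. So $X_b$ is uncorrelated with its predecessors. Thus $N^TN$ is diagonal, and each row of $N$ has at most one nonzero entry. Exchanging $G$ and $H$ gives the same for columns.

By Step 2, each color counted in $N$ meets every vertex of $A\cup B$. So there is only one such color, and it is a matching. This proves (L1). Since $G$ cannot also contain a matching $B\to A$, we obtain:

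$$\text{a reversed matching }A\to B\text{ contains every reversed edge inside }A\cup B. \tag{4}$$

**Step 4: tangent spaces along a reversed matching.** Fix a reversed matching $\alpha:A\to B$ of $G$. Put $p=\kappa_A$ and $q=\kappa_B$. For $r^2<pq$, let
$$Q_r=\sum_j\kappa_jx_j^2-2r\sum_{a\in A}x_ax_{\bar a},\qquad \delta=1-\frac{r^2}{pq}.$$
For $b=\bar a$ we have
$$px_a^2-2rx_ax_b+qx_b^2=p\delta x_a^2+q\big(x_b-\tfrac rq x_a\big)^2=q\delta x_b^2+p\big(x_a-\tfrac rp x_b\big)^2.$$
So $Q_r$ lies in the model, and in both graphs all colors other than $\alpha$ have coefficient zero. At $Q_r$, the linear forms in (2) are as follows.

| | $j\in A$ | $j\in B$ | otherwise |
|---|---|---|---|
| $d_j\ell_j$ | $p\delta x_j$ | $qx_j-rx_{\bar j}$ | $\kappa_jx_j$ |
| $d'_j\ell'_j$ | $px_j-rx_{\bar j}$ | $q\delta x_j$ | $\kappa_jx_j$ |

Partition $V$ into *blocks*: the pairs $\{a,\bar a\}$ and the remaining singletons. For $\beta\neq\alpha$, the forms $T_\beta(r)$ and $T'_\beta(r)$ contain only monomials joining different blocks. The other basis elements in (2) contain no such monomial. Equality of the tangent spaces therefore gives
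$$\operatorname{span}\{T_\beta(r):\beta\ne\alpha\}=\operatorname{span}\{T'_\beta(r):\beta\ne\alpha\}. \tag{5}$$

For $\beta\ne\alpha$, write $T_\beta(r)=\sum_{\gamma\ne\alpha}m_\gamma(r)T'_\gamma(r)$. The coefficients are smooth because the $T'_\gamma(r)$ are linearly independent. By Step 1, $m_\gamma(0)=0$ for $\gamma\neq\beta$, and $m_\beta(0)=1$ if $\beta$ is fixed. Differentiating at $r=0$ gives
$$m_\beta(0)\sum_{\substack{i\to j\in\beta\text{ in }H\\ j\in A}}x_ix_{\bar j}\;-\sum_{\substack{i\to j\in\beta\text{ in }G\\ j\in B}}x_ix_{\bar j}\ \in W^\kappa .$$

Put $W=\bigcap_\kappa W^\kappa$. We use two cases of this relation. First, for a fixed color $\beta$,
$$S_\beta:=\sum_{\substack{i\to j\in\beta\\ j\in A}}x_ix_{\bar j}-\sum_{\substack{i\to j\in\beta\\ j\in B}}x_ix_{\bar j}\ \in W. \tag{6}$$
Second, let $\gamma\ne\alpha$ have all its $G$-heads in $B$. By (4), none of its $H$-heads lies in $A$. Hence
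$$\sum_{i\to j\in\gamma\text{ in }G}x_ix_{\bar j}\ \in W. \tag{7}$$

Varying $\kappa$ in (3) shows that $W$ has the following property.

> **(W)** If $S\in W$ has a nonzero coefficient on $x_ix_j$, then $\{i,j\}$ is an edge. Its color has all its $G$-heads in one class, and $S$ has the same coefficient on every edge of that color.

**Step 5: the monomials in (6) are distinct.** A repetition would require two edges $i\to j$ and $\bar j\to\bar i$ of the fixed color $\beta$, with $i,j\in A\cup B$. If $i\in B$ and $j\in A$, then $i\to j\to\bar j\to\bar i\to i$ is a cycle in $G$. If $i\in A$ and $j\in B$, it is a cycle in $H$. After exchanging the two edges if necessary, we may therefore assume $i,j\in A$.

Now $G$ contains the path $i\to j\to\bar j\to\bar i$, and $H$ contains the path $\bar j\to\bar i\to i\to j$. An edge $\{i,\bar j\}$ or $\{j,\bar i\}$ would thus be reversed, contrary to (4). So our two edges are the only edges between the blocks $\{i,\bar i\}$ and $\{j,\bar j\}$.

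Project (5) onto the monomials joining these two blocks. It follows that
$$p\delta\,x_ix_j+q\,x_{\bar i}x_{\bar j}-r\,x_ix_{\bar j}\qquad\text{and}\qquad p\,x_ix_j+q\delta\,x_{\bar i}x_{\bar j}-r\,x_ix_{\bar j}$$
are proportional. For $r\ne0$ this forces $\delta=1$, a contradiction.

**Step 6: proof of (L2).** Let $\beta$ be a fixed color containing an edge $i\to a$ with $a\in A$. Let $\beta_A$ be the set of its edges with heads in $A$.

By Step 5, $x_ix_{\bar a}$ has coefficient $+1$ in $S_\beta$. By (W), $\{i,\bar a\}$ is an edge. It is directed $i\to\bar a$ in $G$, because $i\to a\to\bar a$. Let $\gamma\neq\alpha$ be its color.

By (W), all $G$-heads of $\gamma$ lie in $B$, and every edge of $\gamma$ has coefficient $+1$ in $S_\beta$. So each edge of $\gamma$ is $\{k,\bar l\}$ for some $(k\to l)\in\beta_A$. By acyclicity it is directed $k\to\bar l$ in $G$. Thus $\gamma\subseteq\overline{\beta_A}$.

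The form (7) for $\gamma$ has at most $|\gamma|$ monomials, and $x_ix_a$ is one of them. By (W), it contains the monomial of every edge of $\beta$. Hence
$$|\beta|\le|\gamma|\le|\beta_A|.$$
So $\beta=\beta_A$ and $\gamma=\bar\beta$. The statement for $H$ follows by symmetry.

**Step 7: proof of (L3).** Let $\beta:C\to B$ be a reversed matching other than $\alpha$. By (4), $C\ne A$, so $\bar\beta$ pairs the vertices of $C$ bijectively with those of $A$. By (7) and (W), these pairs include an entire color $\gamma$ whose $G$-heads all lie in $A$ or all lie in $C$. It suffices to show $|\gamma|=|B|$.

If $\gamma$ is reversed, it is a matching between $A$ and $C$, so $|\gamma|=|B|$. If $\gamma$ is fixed with heads in $A$, then $\bar\gamma$ is a color by (L2). It is contained in $\beta$ and so equals $\beta$, which gives $|\gamma|=|B|$. If $\gamma$ is fixed with heads in $C$, the same argument applies with $\alpha$ and $\beta$ exchanged. ∎

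## 5. Proofs of Theorem 1 and its corollaries

**Proof of Theorem 1.** By Lemma 6, (b) implies (a) and (c).

We next show that (c) implies (L1)–(L3). Condition (L1) is part of (c). Let $\alpha:A\to B$ be a reversed matching of $G$.

Let $\beta$ be a fixed color entering $A$. All its heads lie in $A$, by autonomy. The table with rows $(\{a\},\{\bar a\},\mathrm{pa}_\beta(a))$ is a 2-star of $H$, hence of $G$. Its center in $G$ is not the first column, since $a\to\bar a$ in $G$. It is not the third, since the edges of $\beta$ point into $A$. So it is the second, which says that $\bar\beta$ is a color of $G$. As (c) is symmetric in $G$ and $H$, this proves (L2).

Now let $\beta:C\to B$ be another reversed matching. The table with rows $(\{b\},\{\bar b\},\mathrm{pa}_\beta(b))$ is a 2-star of $G$, hence of $H$. Its center in $H$ is not the first column. So $\bar\beta$ or its reverse is a color of $H$. Every color of $H$ is a color of $G$ or the reverse of one, so (L3) follows.

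Finally, assume (a) or (c), with $G\neq H$. Conditions (L1)–(L3) hold, by Proposition 8 or by the argument just given. Lemma 7 provides a reversed color that is covered in $G$. Reverse it in $G$. By Lemma 6 the new pair still satisfies (a), respectively (c), and it has one fewer reversed color. Induction gives (b), with each color reversed at most once. ∎

**Proof of Corollary 2.** The first two assertions follow from Theorem 1(b) and Lemma 6. In an edge-colored DAG every matching is a single edge, so a properly edge-colored DAG has no matching. ∎

**Proof of Corollary 3.** For equivalent edge-colored DAGs, conditions 1, 2 and 3 follow from Corollary 2, (L1) and (L2), respectively.

Conversely, assume the three conditions. Then $H$ is obtained from $G$ by reversing singleton colors, whose endpoints are autonomous by condition 3. By Theorem 1(c) and symmetry, it suffices to show that each 2-star $(\{v\},S,T)$ of $G$ with center $v$ is a 2-star of $H$.

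This is clear if both of its colors are fixed. Otherwise, say $S=\{a\}$ and $a\to v$ is reversed. If $|T|\ge2$, condition 3 makes the table a star of $H$ with center $a$.

If $T=\{t\}$, then $a$ and $t$ are adjacent by condition 1. Let $s$ be the sink of the triangle $\{v,a,t\}$ in $H$. Then $s\ne v$, and the edge $\{s,v\}$ is reversed, so $s$ is autonomous. Let $u$ be the third vertex. If $u\to s$ belonged to a large color, then so would $u\to v$, by condition 3. But $u\to v$ is a singleton color. So both edges of the triangle entering $s$ in $H$ are singleton colors, and the table is a star of $H$ with center $s$. ∎

## 6. Proof of Theorem 4

**Construction.** Call a matching $\alpha:A\to B$ between autonomous classes *nested* if every other color entering $B$ is the translate of a color entering $A$. For each class entered by a nested matching, choose one such matching. The chosen matchings arrange the autonomous classes into trees, directed away from their roots.

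Consider a tree with root $R$. Composing matchings along the tree gives a bijection $f_A:R\to A$ for each of its classes $A$. A *column* is a map $R\to2^V$. Identify the class $A$ with the column $r\mapsto\{f_A(r)\}$. For each color $\beta$ entering $A$, draw an edge from the column $r\mapsto\mathrm{pa}_\beta(f_A(r))$ to $A$.

Let $Z_R$ be the set of columns arising in this way that are not classes of the tree, and call them *auxiliary nodes*. Give each auxiliary node two new parents adjacent to nothing else. Let $\widehat G$ be the disjoint union of these graphs over all trees. The construction takes polynomial time.

An edge $C\to A$ between class nodes corresponds to the matching $\{f_C(r)\to f_A(r):r\in R\}$. Hence $\widehat G$ is acyclic. For each chosen matching $A\to B$, we have $A\in\mathrm{pa}(B)\subseteq\mathrm{pa}(A)\cup\{A\}$ in $\widehat G$. So every node of $Z_R$ is a parent of $R$, and $R$ is the only class of its tree without a class parent. This gives:

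> **(∗)** A class node with no class parent has parent set $Z_R$, where $R$ is the root of its tree.

**Covered colors correspond to covered edges.** Suppose $G'$ and $\widehat G'$ arise from $G$ and $\widehat G$ by corresponding sequences of covered reversals, all between class nodes. The colors entering an autonomous class in $G'$ still correspond to its parents in $\widehat G'$, by the same rule. Property (∗) persists, because reversing a covered edge $A\to B$ gives $B$ the old parent set of $A$ and gives $A$ a class parent.

By the definition of the columns, an edge between class nodes is covered in $\widehat G'$ exactly when its color is covered in $G'$. No other edge of $\widehat G'$ is covered, because of the two extra parents of each auxiliary node. It remains to show that no other color of $G'$ is covered. Induction on the number of reversals, Theorem 1 and Chickering's theorem then give the bijection.

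A covered color enters an autonomous class. So suppose that an edge $z\to B$ with $z\in Z_R$ corresponds to a covered matching $\alpha:C\to B$ of $G'$. Then $z$ maps $R$ bijectively onto the singletons of $C$. Every edge leaving $z$ therefore corresponds to a matching from $C$.

Suppose $B$ has a class parent $A$ in $\widehat G'$. Follow class parents backward from $A$ until reaching a class node that has none. By (∗), $z$ is a parent of that node. Thus $G'$ has a chain of matchings from $C$ to $A$. But $\alpha$ is covered, so the matching $A\to B$ is the translate of a matching $A\to C$. This contradicts acyclicity.

Hence $\mathrm{pa}(B)=Z_R$ by (∗). Since $\alpha$ is covered, the table
$$\{(y(r))_{y\in Z_R}:r\in R\}$$
is a star of $G'$ with center $C$. It has $|R|$ distinct rows, because $z$ is injective. By Lemma 6 it is also a star of $G$. Its columns are exactly the columns of the colors entering $R$ in $G$. The color corresponding to its center in $G$ is therefore a nested matching entering $R$. This is impossible, since $R$ is a root. ∎

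## 7. Proof of Theorem 5

By Section 2, each model $\mathcal M(H)$ is defined in the positive definite cone by rational equations without poles. Substitute the parametrization of $\mathcal M(G)$ into these equations. Either $\mathcal M(G)\subseteq\mathcal M(H)$, or the parameters giving points of $\mathcal M(H)$ lie in a proper algebraic subset. There are finitely many $H$. So, outside a proper algebraic subset,
$$P\in\mathcal M(H)\quad\Longrightarrow\quad\mathcal M(G)\subseteq\mathcal M(H).$$

**(1)** Such an inclusion gives $\dim\mathcal M(G)\le\dim\mathcal M(H)$. If the dimensions agree, $\mathcal M(G)$ is open and closed in the connected manifold $\mathcal M(H)$, so the models are equal. Conversely, equal models have equal dimensions.

**(2)** Take any equations for $P$ of the stated kind. Let $H$ be the DAG of their nonzero coefficients, with singleton classes and with edges colored by coefficient value. Then $H$ is properly edge-colored, and $\mathcal M(G)\subseteq\mathcal M(H)$.

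Compare tangent spaces at diagonal forms, as in (3). For every $\kappa>0$, each $E^\kappa_\beta$ is a linear combination of the forms $E'^\kappa_\gamma$. So every edge $e$ of a color $\beta$ of $G$ lies, as an undirected edge, in a color $\gamma\subseteq\beta$ of $H$. Moreover, $\kappa_{h(f)}/\kappa_{h'(f)}$ is the same function of $\kappa$ for all $f\in\gamma$.

The $\kappa_j$ are independent variables here. If $e$ were oriented differently in $G$ and $H$, this function would determine both ends of $e$. That would force $\gamma=\{e\}$, which is impossible.

Thus every directed edge of $G$ is a directed edge of $H$. A topological order of $H$ is then also one of $G$, and uniqueness in (1) shows that the two systems of equations coincide. ∎
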